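\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\CP{\mathbb CP}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\wU{\widetilde U}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[The number of cusps]{Semigroups, signatures and the number of cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tono used the logarithmic Bogomolov--Miyaoka--Yau inequality to bound the number of singular points of a cuspidal plane curve linearly in its genus. We show that in prime degree such a bound is a fact of smooth topology. It holds for every surface in $\CP^2$ with cuspidal singular points that satisfies the genus formula, and in particular for symplectic curves. The bound follows from two numerical conditions alone: the semigroup inequality and the Tristram--Levine signature inequality. The main step, valid in all degrees, recovers from these conditions the Hodge theoretic restrictions on the spectrum at roots of unity of prime order at least five, up to an error linear in the genus.
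\end{abstract}
\maketitle

\section{Introduction}

Let $C\subset\CP^2$ be a closed, connected, oriented, topologically embedded surface representing $d>0$ times the class of a line. Assume that $C$ is smooth away from points $z_1,\dots,z_c$, and that near $z_i$ it is the cone on the link $K_i$ of a unibranched plane curve singularity. We call $C$ a \emph{cuspidal surface} of degree $d$ if its genus $g$ satisfies
\begin{equation}\label{eq:genus}
g+\sum_{i=1}^c g(K_i)=\frac{(d-1)(d-2)}2 .
\end{equation}
Complex cuspidal curves are cuspidal surfaces, and so are the symplectic cuspidal curves of \cite{GS}. Borodzik and Livingston \cite{BL} discovered that one of the strongest restrictions on the knots $K_i$ comes from smooth topology. How much of the remaining theory does?

A test case is the number of cusps. For complex curves it is bounded in terms of $g$ alone. The article \cite{BL} ends with five cusps that pass the semigroup and spectrum tests for $g=0$, which leaves open whether these tests give any bound at all. Our results apply to every degree, but they are strongest, and simplest to state, in the following case.

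\begin{theorem}\label{thm:first}
There is an absolute constant $A$ such that a cuspidal surface of genus $g$ and prime degree has at most $A(g+1)$ singular points.
\end{theorem}

The proof has three parts.
\begin{enumerate}
\item We resolve the given singularities on an auxiliary rational surface $X$. There is no holomorphic curve in the class $E$ of the proper transform of $C$, in general. The semigroup inequality implies, however, that $E$ intersects pseudoholomorphic curves of low degree nonnegatively, as such a curve would.
\item This allows us to plumb those curves to a curve in the class $E$, and to take a cyclic branched cover of the plumbing. The signature inequality bounds the canonical volume of the cover from above. A large defect in the spectrum would bound it from below. So the defect is small.
\item It follows that the roots of the Alexander polynomial are very evenly distributed on the circle. A mean value estimate for Dirichlet $L$--functions extracts the number of cusps from this distribution.
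\end{enumerate}

\subsection{The theorem of Tono and its symplectic counterpart}
Tono \cite{Tono} proved that a complex cuspidal curve has at most $(21g+17)/2$ cusps. For $g=0$, Koras and Palka \cite{KP} obtained the sharp bound of four. Both proofs rest on the logarithmic Bogomolov--Miyaoka--Yau inequality, which we do not use. Golla and Starkston \cite{GS} asked whether every symplectic rational cuspidal curve is isotopic to a complex one; see \cite{GS,GK} for degrees up to seven, and \cite{LLS} for the recent solution of the isotopy problem for nodal curves. A positive answer would bound the number of cusps. We have found in the literature no bound independent of the degree for symplectic curves, or for smooth surfaces.

The main result of this article is Theorem~\ref{thm:main}, which gives $c\le A\,(g+(d/\ell)^2)$ for every prime $\ell$ dividing $d$. It is deduced from Theorem~\ref{thm:spectrum} on the spectrum. We fall short of a full smooth analogue of Tono's theorem in two respects. The bound is uniform only when $d/\ell$ is bounded, and we do not compute $A$. Section~\ref{sec:limits} explains where primality is needed.

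\section{Background: singular points}\label{sec:background}

We write $\{x\}=x-\fl x$. All constants implied by $O(\cdot)$ are absolute. In this section $f=0$ is a unibranched singular point with link $K$ and Milnor number $\mu=2g(K)$.

\subsection{Semigroup and Alexander polynomial}
A reference for this subsection is \cite{Wall}. Let $(p;q_1,\dots,q_r)$ be the characteristic sequence, and put $q=q_r$. Set $e_0=p$, $e_k=\gcd(p,q_1,\dots,q_k)$ and $n_k=e_{k-1}/e_k\ge2$. The semigroup $S$ of the singular point has generators $\beta_0=p,\beta_1,\dots,\beta_r$, determined by
\begin{equation}\label{eq:beta}
\beta_k=N_{k-1}+q_k-q_{k-1},\qquad N_k=n_k\beta_k\qquad(1\le k\le r),
\end{equation}
where $N_0=q_0=0$. The Alexander polynomial is
\begin{equation}\label{eq:alex}
\Delta_K(t)=(t-1)\prod_{k=1}^r(t^{N_k}-1)\Big/\prod_{k=0}^r(t^{\beta_k}-1).
\end{equation}
Its degree is $\mu=N_r-p-q+1=\sum_k(e_{k-1}-e_k)(q_k-1)$. Hence
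\begin{equation}\label{eq:sizes}
(p-1)^2\le\mu,\qquad \mu+q\le N_r\le3\mu .
\end{equation}
Since $\Delta_K(1)=1$, no root of $\Delta_K$ has prime order.

\subsection{Spectrum and signatures}
The spectrum is a multiset of $\mu$ rational numbers $\alpha\in(0,2)$, symmetric about $1$, such that the $e^{2\pi i\alpha}$ are the roots of $\Delta_K$. For the torus knot $T(n,s)$ it consists of the numbers $a/n+b/s$ with $0<a<n$ and $0<b<s$. For $0<x<1$ let $\nu_K(x)$ be the number of spectral numbers in $(0,x]$. We use three standard facts.

First, let $\sigma_K(x)$ be the Tristram--Levine signature at $e^{2\pi ix}$. Away from the roots of $\Delta_K$ we have (see \cite{BN})
\begin{equation}\label{eq:sigspec}
\sigma_K(x)=2\nu_K(x)+2\nu_K(1-x)-\mu .
\end{equation}

Second, $\nu_K(x)$ is the colength of the multiplier ideal $\mathcal J(f^x)$; see \cite{Bud}.

Third, let $\ell$ be prime. The surface singularity $z^\ell=f$ has Milnor number $(\ell-1)\mu$ and geometric genus $\sum_{j=1}^{\ell-1}\nu_K(j/\ell)$, by \cite{Sai} and the Thom--Sebastiani formula. Its link is a rational homology sphere. So if a resolution has $s$ exceptional curves and canonical cycle $Z_K$, Laufer's formula \cite{Lau} reads
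\begin{equation}\label{eq:laufer}
Z_K^2+s=(\ell-1)\mu-12\sum_{j=1}^{\ell-1}\nu_K(j/\ell).
\end{equation}

\section{Topology, intersection numbers, and pseudoholomorphic curves}

\subsection{The two numerical conditions}
Consider $c$ singular points with links $K_i$, Milnor numbers $\mu_i$ and semigroups $S_i$. Put $\sigma=\sum\sigma_{K_i}$ and $\nu=\sum\nu_{K_i}$, and define the nondecreasing function
\[R(m)=\min_{m_1+\dots+m_c=m}\ \sum_i\#\bigl(S_i\cap[0,m_i)\bigr).\]
From now on $\ell$ is a prime dividing $d$, and $\kappa=d/\ell$.

\begin{definition}
The collection is \emph{admissible} for $(d,g,\ell)$, where $g\ge0$, if it satisfies \eqref{eq:genus} and
\begin{align}
R(ad+1)&\ge\frac{(a+1)(a+2)}2&&\text{for }1\le a\le d-3,\label{eq:semi}\\
\bigl|\sigma(j/\ell)+2j\kappa(d-j\kappa)-1\bigr|&\le2g+1&&\text{for }0<j<\ell.\label{eq:sig}
\end{align}
\end{definition}

\begin{proposition}\label{prop:adm}
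The singular points of a cuspidal surface of degree $d$ and genus $g$ are admissible for every prime $\ell$ dividing $d$.
\end{proposition}
\begin{proof}
Inequality \eqref{eq:semi} is part of \cite[Theorem 6.5]{BL} for $g=0$, and of the main theorems of \cite{BHL,BCG} in general. These results are stated for complex curves. Their proofs use only \eqref{eq:genus}, the diffeomorphism type of a regular neighborhood of $C$, and the homology of its complement, so they apply to cuspidal surfaces.

Removing a ball that contains the $z_i$ and arcs on $C$ joining them leaves a smooth surface of genus $g$ and degree $d$ with boundary $\#K_i$. Then \eqref{eq:sig} is the inequality of Rokhlin, Viro and Gilmer \cite{Gil}. It expresses that an eigenspace of the $\ell$--fold branched cover has signature $1-2j\kappa(d-j\kappa)-\sigma(j/\ell)$ and rank at most $2g+1$.
\end{proof}

For complex curves, \eqref{eq:semi} was first derived from B\'ezout's theorem in \cite{FLMN}. Lemma~\ref{lem:bezout} below runs that argument backwards. The surface $C$ plays no further role: we fix an admissible collection.

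\subsection{An auxiliary rational surface}
Place germs $f_i=0$ of the given types at distinct points of $\CP^2$. Let $X\to\CP^2$ be their minimal embedded normal crossing resolution. Let $Q=\bigcup Q_v$ be the exceptional divisor, and let $w_v$ be the order along $Q_v$ of the relevant $f_i$. The class $H$ of a line and the $Q_v$ form a basis of the unimodular lattice $\Lambda=H_2(X;\Z)$. For $B\in\Lambda$ put $\chi(B)=1+\frac12(B^2-K_X\cdot B)$. Define
\[E=dH-\sum_v w_vQ_v\in\Lambda .\]
Then $E\cdot Q_v=1$ for the last exceptional curve over each point, and $E\cdot Q_v=0$ otherwise. So the intersection graph of $E$ and the $Q_v$ is a tree. By \eqref{eq:genus}, $E^2+K_X\cdot E=2g-2$.

\begin{lemma}\label{lem:bezout}
Let $B\in\Lambda$ satisfy $1\le B\cdot H\le d-3$, $\chi(B)\ge1$, and $B\cdot Q_v\ge0$ for all $v$. Then $B\cdot E\ge0$.
\end{lemma}
\begin{proof}
Write $B=aH-\sum W_i$, with $W_i$ supported over the $i$--th point. As $-W_i$ is nonnegative on every $Q_v$, the sheaf $\cO_X(-W_i)$ has no higher direct images, and its direct image is an ideal $I_i$. Therefore
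\[\chi(B)=\frac{(a+1)(a+2)}2-\sum_i\operatorname{colength}I_i .\]
Put $m_i=W_i\cdot E$. Every element of $I_i$ vanishes to order at least $m_i$ on the branch $f_i=0$, so the colength of $I_i$ is at least $\#(S_i\cap[0,m_i))$. Thus $R(\sum m_i)<(a+1)(a+2)/2$. By \eqref{eq:semi} we get $\sum m_i\le ad$, that is, $B\cdot E\ge0$.
\end{proof}

For $0<j<\ell$ define
\[\Theta_j=\frac j\ell E+\sum_v\Bigl\{\frac{jw_v}\ell\Bigr\}Q_v=j\kappa H-\sum_v\Bigl\lfloor\frac{jw_v}{\ell}\Bigr\rfloor Q_v,\qquad
L_j=K_X+\Theta_j,\qquad\chi_j=\chi(L_j).\]
The direct image of $\cO_X(L_j)$ is $\cO(j\kappa-3)$ twisted by the ideals $\mathcal J(f_i^{j/\ell})$, and the higher direct images vanish \cite[Theorem 9.4.1]{Laz}. Hence
\begin{equation}\label{eq:chij}
\chi_j=\binom{j\kappa-1}2-\nu(j/\ell).
\end{equation}
We have $\binom{J-1}2+\binom{d-J-1}2=\binom{d-1}2+1-J(d-J)$. Together with \eqref{eq:genus} and \eqref{eq:sigspec}, this turns \eqref{eq:sig} into
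\begin{equation}\label{eq:pair}
0\le\chi_j+\chi_{\ell-j}\le2g+1 .
\end{equation}
For a complex curve, $\chi_j$ is the dimension of an eigenspace of holomorphic $2$--forms on a resolution of the cyclic cover \cite{Esn}, so that $0\le\chi_j\le2g+1$. Signatures see only the sums \eqref{eq:pair}. Our first goal is to bound the terms separately.

\subsection{Decomposing $L_j$}
We use almost complex structures that are generic away from $Q$, as in McDuff and Opshtein \cite{MO}.

\begin{proposition}\label{prop:decomp}
Suppose that $h=\chi_j-1\ge1$. Then
\[L_j=\sum_vb_vQ_v+\sum_ka_kB_k\]
with integers $b_v\ge0$ and $a_k\ge1$, where the classes $B_k$ satisfy $B_k^2+K_X\cdot B_k\ge-2$ and
\[B_k\cdot Q_v\ge0,\qquad B_k\cdot E\ge0,\qquad B_k\cdot B_{k'}\ge0\quad(k\ne k').\]
Moreover, if $M$ is the sum of those $B_k$ with $B_k^2\ge0$, then either
\begin{enumerate}
\item[(a)] $M^2\ge h/2$, or
\item[(b)] at least $h$ of the $B_k$ are equal to one class $F$ with $F^2=0$ and $K_X\cdot F=-2$.
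\end{enumerate}
\end{proposition}
\begin{proof}
Choose a K\"ahler form $\omega$ on $X$ with $K_X\cdot\omega<0$. Since $(K_X-L_j)\cdot H<0$, Riemann--Roch shows that $L_j$ is effective. Thus $(K_X-L_j)\cdot\omega<0$, and by the wall crossing formula $L_j$ has nonzero Seiberg--Witten invariant in the chamber of $\omega$. By Taubes' theorem \cite{Tau,LL}, for every compatible $J$ and any $h$ points there is a $J$--holomorphic subvariety in the class $L_j$ through these points.

Take $J$ equal to the complex structure on the preimage of small balls around the blown-up points, and generic elsewhere. Every irreducible $J$--curve not contained in $Q$ leaves this preimage, so it is regular. If it has class $B$ and geometric genus $\gamma$, its moduli space has real dimension $2(\gamma-1-K_X\cdot B)$. By adjunction this is at most $2(\chi(B)-1)$. Hence $\chi(B)\ge1$, and if the $h$ points are generic, the curve contains at most $\chi(B)-1$ of them.

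Let the $B_k$ be the classes of the distinct components, other than the $Q_v$, of a subvariety through generic points. Adjunction and positivity of intersections give all the stated inequalities that do not involve $E$. We also have
\begin{equation}\label{eq:points}
h\le\sum_k\bigl(\chi(B_k)-1\bigr),\qquad 0\le\chi(B_k)-1\le B_k^2+1 .
\end{equation}
As $(K_X-B_k)\cdot\omega<0$, Riemann--Roch shows that $B_k$ is effective on the complex surface $X$. If $B_k\cdot H$ were zero, $B_k$ would be a nonzero effective combination of the $Q_v$ that is nonnegative on each $Q_v$, contradicting negative definiteness. So $1\le B_k\cdot H\le L_j\cdot H\le d-3$, and Lemma~\ref{lem:bezout} gives $B_k\cdot E\ge0$.

By \eqref{eq:points}, classes with $B_k^2<0$ contribute nothing to the sum. If $M^2>0$, each summand of $M$ satisfies $B_k\cdot M\ge\max(B_k^2,1)$, by the Hodge index theorem. Then $h\le2M^2$. If $M^2=0$, the summands of $M$ are isotropic and proportional. Each contributes at most $1$, and it contributes $1$ exactly when $K_X\cdot B_k=-2$. This gives (b).
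\end{proof}

\section{A cyclic cover}

In this section we prove the following.

\begin{theorem}\label{thm:spectrum}
For a collection admissible for $(d,g,\ell)$ with $\ell\ge5$, and for $0<j<\ell$,
\[\Bigl|\nu(j/\ell)-\binom{jd/\ell-1}{2}\Bigr|\le50g+36 .\]
\end{theorem}

By \eqref{eq:chij} and \eqref{eq:pair}, it suffices to prove $\chi_j\le50g+36$ for every $j$. Fix $j$ with $h=\chi_j-1\ge1$, and fix a decomposition as in Proposition~\ref{prop:decomp}.

\subsection{Construction of the cover}
The classes $E$, $Q_v$, $B_k$ have nonnegative arithmetic genera and nonnegative pairwise intersections. Plumbing disk bundles in holomorphic line bundles gives an open complex surface $U$ containing smooth compact curves with these genera and intersection numbers. The curves cross normally, and $U$ retracts onto their union. We denote them by the same letters. In particular $E$ is now a curve of genus $g$. No embedding of $U$ in a closed surface is claimed or needed.

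In this section the word \emph{curve} refers only to these curves, to the compact curves lying over them in a cover, and to their images under blow-downs. Divisors are combinations of curves. Nefness and numerical equivalence $\equiv$ are tested on curves. Two $\Q$--divisors on $U$ with the same class in $\Lambda\otimes\Q$ are numerically equivalent. By adjunction, $K_U$ has the same degree as $K_X$ on every curve.

The divisor $D=E+\sum w_vQ_v$ has class $dH$; on $U$ we write $H$ for $D/d$. Its degree on every curve is divisible by $\ell$, so its class in $H^2(U;\Z/\ell)$ vanishes, and $\cO_U(D)$ has an $\ell$--th root. Form the associated cyclic cover, normalize it, and resolve it minimally. We obtain
\[\pi\colon\wU\to U,\]
with an action of $G=\Z/\ell$ on $\wU$. The branch curve $V$ is the union of $E$ and the $Q_v$ with $\ell\nmid w_v$. The singular points that we resolved are cyclic quotient points over nodes of $V$, and the curves resolving them are $G$--invariant. Every curve of $\wU$ is either invariant or belongs to a free orbit. A free orbit is the full preimage of a curve disjoint from $V$.

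Call the curves in $\pi^{-1}(Q)$ \emph{exceptional}, and let $s$ be their number. They form the exceptional sets of resolutions of singularities $z^\ell=f_i$, with $f_i$ of the given topological types.

\subsection{The canonical divisor}
Let $\mathrm{Ram}$ be the divisor of the Jacobian of $\pi$. Put $Z=\sum b_vQ_v+\sum a_kB_k$ and
\[\cK=\pi^*Z+(\mathrm{Ram}-\pi^*\Theta_j),\]
where $\Theta_j$ now denotes the fractional part of the $\Q$--divisor $(j/\ell)D$.

\begin{lemma}\label{lem:canonical}
The divisor $\cK$ is numerically equivalent to $K_{\wU}$. It satisfies $\cK\ge\pi^*Z$ and
\[\cK^2+s\le9+5(\ell-1)(2g+1).\]
\end{lemma}
\begin{proof}
The first claim holds because $Z-\Theta_j$ has class $K_X$. The divisor $\pi^*\Theta_j$ is integral, since $\pi^*D$ is divisible by $\ell$. As $\Theta_j$ has normal crossings and coefficients less than $1$, the function $\prod|y_v|^{-2\theta_v}$ formed from its local equations $y_v$ and coefficients $\theta_v$ is locally integrable. By change of variables, all coefficients of $\mathrm{Ram}-\pi^*\Theta_j$ exceed $-1$. So they are nonnegative.

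Let $\widetilde E$ be the curve mapping onto $E$. Modulo exceptional curves, $\mathrm{Ram}=(\ell-1)\widetilde E$ and $\widetilde E=\kappa\pi^*H$. Also $Z-\Theta_j\equiv-3H$ modulo the $Q_v$. Since $\pi^*H$ is orthogonal to the exceptional curves, it follows that
\[\cK\equiv(d-\kappa-3)\pi^*H+\sum_iZ_{K_i},\]
where the $Z_{K_i}$ are the canonical cycles. Now \eqref{eq:laufer} gives
\[\cK^2+s=\ell(d-\kappa-3)^2+(\ell-1)\sum_i\mu_i-12\sum_{t=1}^{\ell-1}\nu(t/\ell).\]
Noether's formula for the $\ell$--fold cover of $\CP^2$ branched along a smooth curve of degree $d$ is the identity
\[\ell(d-\kappa-3)^2+(\ell-1)(d-1)(d-2)-12\sum_{t=1}^{\ell-1}\binom{t\kappa-1}2=10-\ell .\]
Subtracting it, and using \eqref{eq:genus} and \eqref{eq:chij}, we get
\[\cK^2+s=9-(\ell-1)(2g+1)+12\sum_{t=1}^{\ell-1}\chi_t .\]
By \eqref{eq:pair}, the last term is at most $6(\ell-1)(2g+1)$.
\end{proof}

\subsection{Passing to a minimal model}
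Since $\cK$ is effective and numerically canonical, a curve on which it is negative has negative square, and so is a $(-1)$--curve. Two distinct $(-1)$--curves are disjoint: otherwise their sum would be nef and negative on $\cK$. So we can blow down a whole $G$--orbit of $(-1)$--curves. The image of $\cK$ is again effective and numerically canonical. Repeating this, we arrive at an equivariant map $\rho\colon\wU\to U_0$ such that $\cK_0=\rho_*\cK$ is nef.

Let $m$ be the number of curves blown down, and let $T_1,\dots,T_m$ be their total transforms in $\wU$. Then
\begin{equation}\label{eq:blowdown}
T_t\cdot T_{t'}=-\delta_{tt'},\qquad\cK=\rho^*\cK_0+\sum_tT_t,\qquad\cK_0^2=\cK^2+m .
\end{equation}
On a closed surface, $m$ would be bounded by the second Betti number. Here we need a substitute. The next lemma is the key point of the proof.

\begin{lemma}\label{lem:key}
We have $m\le s+\ell-1$.
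\end{lemma}
\begin{proof}
Suppose that the exceptional curves form $a$ orbits, of which $a'$ are free. Suppose that the blown-down curves form $b$ orbits, of which $b'$ are free. Then $s=a+(\ell-1)a'$ and $m=b+(\ell-1)b'$. We show that $b\le a$ and $b'\le a'+1$.

The $G$--invariant $\Q$--divisors on $\wU$, modulo numerical equivalence, are spanned by $\pi^*H$ and the sums of the exceptional orbits. This space has signature $(1,a)$. The sums of the blown-down orbits have negative definite intersection matrix. Hence $b\le a$.

Consider a curve in a free orbit at the moment when it is blown down. It is disjoint from its translates, so it contains no fixed point of $G$. Every invariant curve blown down earlier has been sent to a fixed point. Therefore the total transform $T_t$ of our curve involves only curves in free orbits. The sum of the translates of $T_t$ is then $\pi^*\tau$, where $\tau$ is an integral combination of curves disjoint from $V$. By \eqref{eq:blowdown}, this produces $b'$ pairwise orthogonal classes $\tau\in\Lambda$ of square $-1$, all orthogonal to the components of $V$.

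Now reduce modulo $\ell$. Let $\mathcal V\subset\Lambda/\ell\Lambda$ be the span of those $Q_v$ that lie in $V$. By the last paragraph, the intersection form on $\mathcal V^\perp$ has rank at least $b'$. The $Q_v$ disjoint from $V$ are spheres, so each has a free orbit as its preimage, and there are $a'$ of them. Let $u$ be the number of $Q_v$ that meet $V$ but do not lie in it. As $\Lambda$ is unimodular,
\[\dim\mathcal V^\perp=a'+u+1 .\]

If $Q_v$ is one of these $u$ curves, the relation $D\cdot Q_v=0$ shows that the coefficients in $D$ of its neighbors in $V$ add up to $0$ modulo $\ell$. So it has at least two such neighbors. Root the tree $E\cup Q$ at $E$. Then $Q_v$ has a child in $V$, and this child is the top vertex of a connected component $V'$ of $V$ that does not contain $E$. We obtain $u$ distinct components in this way.

For each of them consider the vector $\sum_{Q_v\subset V'}w_vQ_v\in\mathcal V$. It is orthogonal to the curves of $V$ outside $V'$. On the curves of $V'$ it has, modulo $\ell$, the same degree as $D$, namely zero. These $u$ vectors are linearly independent and lie in $\mathcal V\cap\mathcal V^\perp$, which is the radical of $\mathcal V^\perp$. So the form on $\mathcal V^\perp$ has rank at most $a'+1$.
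\end{proof}

\subsection{Proof of Theorem~\ref{thm:spectrum}}
Lemmas~\ref{lem:canonical} and~\ref{lem:key} give
\begin{equation}\label{eq:volume}
\cK_0^2\le9+(\ell-1)(10g+6)\le\ell(10g+7).
\end{equation}
We bound $\cK_0^2$ from below as in the proof of Noether's inequality. If $P$ is a nef divisor on $U$, then $P_0=\rho_*\pi^*P$ is nef. With $y_t=\pi^*P\cdot T_t\ge0$ we have
\[P_0^2=\ell P^2+\sum y_t^2,\qquad\cK_0\cdot P_0=\cK\cdot\pi^*P-\sum y_t .\]

In case (a) of Proposition~\ref{prop:decomp} take $P=M$. Since $\cK_0\ge M_0$ and both are nef,
\[\cK_0^2\ge\cK_0\cdot M_0\ge M_0^2\ge\ell h/2 .\]
So $h\le20g+14$.

In case (b) take $P=F$. Then $\cK_0-hF_0$ is numerically equivalent to an effective divisor. Hence $\cK_0\cdot F_0\ge hF_0^2\ge\sum y_t$, and therefore
\[2\,\cK_0\cdot F_0\ge\cK\cdot\pi^*F=-2\ell+(\ell-1)\,V\cdot F .\]
Next, $\Theta_j\cdot F=Z\cdot F+2\ge2$. As $\Theta_j$ is supported on $V$ and has coefficients less than $1$, this forces $V\cdot F\ge3$. Thus
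\[\cK_0^2\ge h\,\cK_0\cdot F_0\ge h(\ell-3)/2 .\]
For $\ell\ge5$, \eqref{eq:volume} now gives $h\le50g+35$. In both cases $\chi_j\le50g+36$.\qed

\section{Constraints on the number of cusps}

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that a collection admissible for $(d,g,\ell)$ has at most $A\,(g+(d/\ell)^2)$ members.
\end{theorem}

Theorem~\ref{thm:first} follows from Proposition~\ref{prop:adm} and the case $\ell=d$. By \eqref{eq:genus} we have $c\le d^2$, which proves Theorem~\ref{thm:main} for $\ell\le3$. So assume $\ell\ge5$. Below, sums and counts involving $p$, $q$, $N_k$ or $\beta_k$ run over all singular points, with $1\le k\le r$ for $N_k$ and $0\le k\le r$ for $\beta_k$.

\subsection{Roots of the Alexander polynomial}
Consider one singular point, and let $0<x<1$. By \eqref{eq:alex}, the number of roots $e^{2\pi iy}$ of $\Delta_K$ with $0<y\le x$ is $\sum_k\fl{N_kx}-\sum_k\fl{\beta_kx}$. Write this number as $\mu x-\Phi_K(x)$, so that
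\begin{equation}\label{eq:Phi}
\Phi_K(x)=x+\sum_k\{N_kx\}-\sum_k\{\beta_kx\}.
\end{equation}
Away from the roots of $\Delta_K$, the function $\Phi_K$ is continuous and satisfies $\Phi_K(1-x)=-\Phi_K(x)$. Put $\Phi=\sum_i\Phi_{K_i}$.

\begin{lemma}\label{lem:equi}
For $0<j<\ell$ we have $\Phi(j/\ell)=O(g+1)$.
\end{lemma}
\begin{proof}
Let $x=j/\ell$. By the symmetry of the spectrum, the number of roots just counted equals $\nu_K(x)+\mu/2-\nu_K(1-x)$. Sum over the singular points and use \eqref{eq:genus} and \eqref{eq:chij}. The result is
\[\Phi(x)=\chi_j-\chi_{\ell-j}-(2g-2)(x-\tfrac12).\]
Now apply Theorem~\ref{thm:spectrum}.
\end{proof}

In \eqref{eq:Phi} each singular point contributes one term $x$. We shall isolate these terms, and then bound the number of other terms that can cancel them.

\subsection{Sums of sawtooth functions}
Put $\psi(x)=\{x\}-\frac12$. The functions $j\mapsto\psi(nj/\ell)$ satisfy no linear relations except oddness in $n$, because $L(1,\xi)\ne0$ for odd characters $\xi$; compare \cite{MS}. We need a quantitative version.

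\begin{lemma}\label{lem:saw}
Let $\varepsilon$ be a real function on $(\Z/\ell)^*$, and let $\Psi(j)=\sum_n\varepsilon(n)\psi(nj/\ell)$. Then $\varepsilon(1)-\varepsilon(-1)=O(\max_{0<j<\ell}|\Psi(j)|)$.
\end{lemma}
\begin{proof}
We use the estimate
\begin{equation}\label{eq:moment}
\sum_{\xi\ne1}|L(1,\xi)|^{-2}=O(\ell),
\end{equation}
the sum being over Dirichlet characters modulo $\ell$. Moment estimates of this kind are classical; we include a proof. Put $y=(\log\ell)^2$ and $Y=\exp((\log\ell)^3)$. By \cite[Chapter 11]{MV}, the quadratic character has $L(1,\xi)^{-2}=O(\ell)$. By the same source, every nonreal character has $|L(1,\xi)|^{-2}=O(y)$, and the prime number theorem for $\xi$ gives $\sum_{\varpi>Y}\xi(\varpi)/\varpi=O(1)$, where $\varpi$ runs over primes. So for nonreal $\xi$,
\[|L(1,\xi)|^{-1}=O\bigl(|P(\xi)|e^{|T(\xi)|}\bigr),\quad
P(\xi)=\prod_{\varpi\le y}\Bigl(1-\frac{\xi(\varpi)}\varpi\Bigr),\quad
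T(\xi)=\sum_{y<\varpi\le Y}\frac{\xi(\varpi)}\varpi .\]
Group the terms of $T$ by residue class. The primes larger than $\ell$ contribute $O((\log\ell)^3/\ell)$ to each class. By orthogonality, the mean square of $T$ is $O(1/y+(\log\ell)^6/\ell)=O(1/y)$. Hence $|T|>1$ for only $O(\ell/y)$ characters, and the nonreal ones among them contribute $O(\ell)$ to \eqref{eq:moment}.

Next expand $P$ as a sum of terms $\pm\xi(n)/n$. The terms with $n\ge\ell$ have total absolute value at most
\[\ell^{-1/4}\prod_{\varpi\le y}(1+\varpi^{-3/4})\le\ell^{-1/4}\exp(4y^{1/4})=O(1).\]
The sum of the remaining terms has mean square at most $\sum n^{-2}$. This proves \eqref{eq:moment}.

For odd $\xi$ put $\hat\varepsilon(\xi)=\sum_n\varepsilon(n)\xi(n)$. Then
\[\sum_j\Psi(j)\bar\xi(j)=\hat\varepsilon(\xi)B_{1,\bar\xi},\qquad|B_{1,\bar\xi}|=\frac{\sqrt\ell}\pi|L(1,\xi)|,\]
where $B_{1,\bar\xi}$ is the generalized Bernoulli number. By Parseval's identity, $\sum_{\xi\text{ odd}}|\hat\varepsilon(\xi)B_{1,\bar\xi}|^2\le(\ell-1)^2\max|\Psi|^2$. By \eqref{eq:moment}, $\sum_{\xi\text{ odd}}|B_{1,\bar\xi}|^{-2}=O(1)$. Apply the Cauchy--Schwarz inequality to
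\[\varepsilon(1)-\varepsilon(-1)=\frac2{\ell-1}\sum_{\xi\text{ odd}}\hat\varepsilon(\xi).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:count}
We have $c=O\bigl(g+1+\frac1\ell\sum(p+q)\bigr)$.
\end{lemma}
\begin{proof}
All congruences are modulo $\ell$. Let $\varepsilon(n)=\#\{N_k\equiv n\}-\#\{\beta_k\equiv n\}$ for $n\not\equiv1$, and let $\varepsilon(1)$ be the same expression increased by $c$. Taking the odd part of \eqref{eq:Phi} shows that $\Phi(j/\ell)=\sum_n\varepsilon(n)\psi(nj/\ell)$. By Lemmas~\ref{lem:equi} and~\ref{lem:saw},
\begin{equation}\label{eq:cancel}
c\le O(g+1)+\#\{N_k\equiv-1\}+\#\{\beta_k\equiv1\}.
\end{equation}
For one singular point, \eqref{eq:beta} allows us to rewrite \eqref{eq:Phi} as
\[\Phi_K(x)+(p+q-1)x=\{N_rx\}+\fl{px}+\sum_{k=1}^r\bigl(\fl{\beta_kx}-\fl{N_{k-1}x}\bigr).\]
Since $\beta_k>N_{k-1}$, every term on the right is nonnegative.

Take $x=1/\ell$. If $N_k\equiv-1$ and $k<r$, the term with index $k+1$ is at least $1$. If $N_r\equiv-1$, the first term is at least $1/2$.

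Now take $x$ slightly smaller than $1/\ell$. If $\beta_k\equiv1$ and $k\ge1$, the term with index $k$ is at least $1$. If $\beta_0\equiv1$, then $\fl{px}\ge1$. The left side is continuous at $1/\ell$.

Summing over the singular points, we find that the two counts in \eqref{eq:cancel} add up to at most $3\Phi(1/\ell)+\frac3\ell\sum(p+q)$. Lemma~\ref{lem:equi} completes the proof.
\end{proof}

\subsection{The characteristic exponents}
It remains to control $\sum q$. For this we average the signatures.

\begin{lemma}\label{lem:exponents}
We have $\sum q=O\bigl(d+g+\kappa^2+\sum p\bigr)$.
\end{lemma}
\begin{proof}
Let $x\in[0,1)$ be a multiple of $1/\ell$. For fixed $a$, the number of $b$ for which $a/n+b/s$ lies outside $(x,x+1)$ is $s|a/n-x|+O(1)$. Therefore
\begin{align*}
\sigma_{T(n,s)}(x)&=s\sum_{a=1}^{n-1}\bigl(2|a/n-x|-1\bigr)+O(n)\\
&=-2ns\,x(1-x)+\frac{2s}n\{nx\}(1-\{nx\})+O(n).
\end{align*}
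Put $\eta=(1-\ell^{-2})/3$. The mean of $2x(1-x)$ over the $\ell$ values of $x$ is $\eta$. So the mean of $-\sigma_{T(n,s)}$ is at least $\eta(n-1/n)s-O(n)$.

By Litherland's formula \cite{Lit}, $\sigma_K(x)=\sum_k\sigma_{T(n_k,s_k)}(e_kx)$, where $s_k=\beta_k/e_k$. Let $k_0$ be the largest $k\ge1$ with $\ell\mid e_k$, or $0$ if there is none. The terms with $k\le k_0$ vanish. For $k>k_0$, multiplication by $e_k$ permutes the values of $x$ modulo $1$. By \eqref{eq:beta},
\[\Bigl(n_k-\frac1{n_k}\Bigr)s_k=\frac{N_k}{e_k}-\frac{N_{k-1}}{e_{k-1}}-\frac{q_k-q_{k-1}}{e_{k-1}}.\]
Here $e_{k-1}\ge2$. Also $N_r\ge e_{k_0}N_{k_0}$, which gives $N_{k_0}/e_{k_0}\le N_r/\ell^2$. So the sum over $k>k_0$ is at least $N_r-N_r/\ell^2-q/2$. By \eqref{eq:sizes} this is at least $\mu+q/2-3\mu/\ell^2$. Since $\sum_kn_k\le p$, the mean of $-\sigma$ is at least
\[\eta\sum\bigl(\mu+q/2-3\mu/\ell^2\bigr)-O\bigl(\textstyle\sum p\bigr).\]
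By \eqref{eq:sig}, the same mean is at most $\eta d^2+2g$. Now use $\sum\mu=d^2-3d+2-2g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:genus} and \eqref{eq:sizes}, $\sum(p-1)^2\le d^2$. Hence $\sum p\le2d\sqrt c$. Lemmas~\ref{lem:count} and~\ref{lem:exponents} now give
\[c=O\bigl(g+\kappa^2+\kappa\sqrt c\bigr),\]
and so $c=O(g+\kappa^2)$.\qed

\section{Examples and remarks}

\subsection{Examples}
Linear growth in $g$ is the correct order in Theorem~\ref{thm:first}. In every large degree there are irreducible complex curves whose only singular points are $d^2/4+O(d)$ ordinary cusps \cite{Shu}, and their genus is $d^2/4+O(d)$.

\begin{example}
The semigroup condition alone gives no bound. Take one singular point of type $(d-2;d-1)$ and $d-2$ ordinary cusps. The function $R$ is the same as for the tricuspidal curves of Flenner and Zaidenberg \cite{FZ}, whose singular points have types $(d-2;d-1)$, $(2;2a+1)$ and $(2;2b+1)$ with $a+b=d-2$. So this collection of $d-1$ cusps satisfies all the equalities of \cite{BL}. For large prime $d$, Theorem~\ref{thm:first} excludes it.
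\end{example}

\begin{example}
The five cusps at the end of \cite{BL} have types $(2;3)$, $(2;3)$, $(2;5)$, $(5;7)$ and $(5;11)$, with $d=10$ and $g=0$. For $\ell=5$ the values of $\nu(j/5)$ are $0,3,9,20$. So $(\chi_1,\dots,\chi_4)=(0,0,1,1)$, and \eqref{eq:pair} holds. Admissibility therefore does not imply the sharp bound of \cite{KP}.
\end{example}

\subsection{The role of the prime}\label{sec:limits}
To obtain a uniform bound in every degree, one would like to use the cover of order $d$. The difficulty is Lemma~\ref{lem:key}. For a composite order, different components of the branch curve produce radical vectors modulo different primes, and the rank count breaks down. We do not know whether Theorem~\ref{thm:first} holds in all degrees. Nor do we know whether it holds for locally flat surfaces, for which \eqref{eq:sig} remains valid but the proof of \eqref{eq:semi} does not apply.

\end{document}
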